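# The special values of the spectral zeta function of the non-commutative harmonic oscillator are iterated Eichler integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimoto and Wakayama wrote the spectral zeta value $\zeta_Q(k)$ in terms of $k$-fold integrals $R_{k,j}$, and expressed an auxiliary series attached to $R_{4,1}$ by an automorphic integral. We evaluate every $R_{k,j}$, and hence every $\zeta_Q(k)$, by iterated Eichler integrals of explicit modular forms on $\Gamma_0(2)$. We also show that poles are unavoidable already for $k=4$, and iteration already for $k=5$. The proof uses the sixth Painlevé equation.

## 1. Introduction

### 1.1 Known results

Let $\alpha,\beta>0$ and $\alpha\beta>1$. The non-commutative harmonic oscillator is the operator

$$Q=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\frac{-\partial_\xi^2+\xi^2}{2}+J\Big(\xi\partial_\xi+\frac12\Big),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

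on $L^2(\mathbb R;\mathbb C^2)$. Its spectral zeta function is $\zeta_Q(s)=\operatorname{Tr}Q^{-s}$. Put

$$c=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}},\qquad \delta=\frac{\alpha-\beta}{\alpha+\beta},\qquad \kappa=\frac1{\sqrt{\alpha\beta-1}}.$$

Write $\zeta_k=(2^k-1)\zeta(k)$ for $k\ge2$, and $\zeta_1=1$. Kimoto and Wakayama [KW, Theorem 2.6] proved

$$\zeta_Q(k)=2c^k\Big(\zeta_k+\sum_{1\le j\le k/2}\delta^{2j}R_{k,j}(\kappa)\Big)\qquad(k\ge2).\tag{1}$$

The *anomaly* $R_{k,j}$ is a sum of $k$-fold integrals of algebraic functions. The following is known about these integrals.

- Building on [IW], Ochiai [O2] showed that $R_{2,1}=\zeta_2\,{}_2F_1(\frac14,\frac34;1;-\kappa^2)^2$. This is a modular form of weight 2 in a suitable variable. A hypergeometric expression for $\zeta_Q(3)$ is given in [KW1].
- Write $R_{k,1}=\frac k2\sum_n\binom{-1/2}{n}J_k(n)\kappa^{2n}$ and $w_k(z)=\sum_nJ_k(n)z^n$. The series $w_2$ is modular. The main modular theorem of [KW] expresses $w_4$ by an automorphic integral, and leaves $w_{2n}$ with $n>2$ open. See also [KW2, §3.5].
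- Nakahama [N] extended the integral formulas to Hurwitz-type zeta functions and to quantum Rabi models.
- Wakayama and Zudilin [WZ] evaluated the determinants in the integrands of all $R_{k,j}$. They announce further work on modularity questions and on a parity decomposition of $R_{k,j}$. I have not seen that work, and I claim no priority for the parity pattern visible in (6) below.

To my knowledge, $R_{2,1}$ is the only anomaly for which a modular expression has appeared, and no anomaly with $j\ge2$ has been evaluated. We treat all $k$ and $j$.

### 1.2 Notation

Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Let $D^{-1}$ denote the primitive vanishing at $i\infty$. Put

$$t=-64\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}},\qquad P=D\log t=2E_2(2\tau)-E_2(\tau).$$

We use the following classical facts. The function $t$ is a Hauptmodul for $\Gamma_0(2)$, and $P$ is a holomorphic form of weight 2. At $\tau_0=(1+i)/2$, the form $P$ has a simple zero and $1-t$ has a double zero. The function $t$ maps the ray $\{\frac12+is:s>\frac12\}$ bijectively onto $(0,1)$. On this ray, by Ramanujan's theory of signature 4 [BBG],

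$$P={}_2F_1\Big(\frac14,\frac34;1;\frac t{t-1}\Big)^2=\sqrt{1-t}\;{}_2F_1\Big(\frac14,\frac14;1;t\Big)^2.\tag{2}$$

**We choose $\tau$ on this ray with $t(\tau)=1/(\alpha\beta)$.** Then $\kappa^2=t/(1-t)$.

All Jacobi elliptic functions below have parameter (squared modulus) $t$. Put $\rho=\frac i2\sqrt{P/(1-t)}$ and $v=\rho u$, and define

$$\begin{aligned}V(u;x,\tau)&=\frac{tP}{8(t-1)}\big(\operatorname{sn}^2v-v^2\big)+\frac{x^2}2\,tP\operatorname{sd}^2v\\&=\sum_{n\ge2}A_{2n+2}\,u^{2n}+\frac{x^2}2\sum_{n\ge1}B_{2n+2}\,u^{2n}.\end{aligned}\tag{3}$$

The coefficients $A_{2n},B_{2n}$ lie in $tP^n\,\mathbb Q[t,(1-t)^{-1}]$. So they are meromorphic modular forms of weight $2n$ on $\Gamma_0(2)$ with rational Fourier coefficients. They vanish at $i\infty$, and their poles in the upper half-plane $\mathfrak H$ lie in the orbit of $\tau_0$. The first ones are

$$B_4=\frac{tP^2}{4(t-1)}=\frac{E_4(\tau)-E_4(2\tau)}{15},\qquad A_6=\frac{t(1+t)P^3}{384(1-t)^3},\qquad B_6=\frac{t(2t-1)P^3}{48(1-t)^2}.$$

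For $L\le0$ put $\tau_L=\tau+L/(2\pi i)$. Let $f_1,\dots,f_n$ be forms of weights $k_1,\dots,k_n$ vanishing at $i\infty$. An *iterated Eichler integral of length $n$* (compare [M2]) is

$$\int_{L_n<\dots<L_1<0}\ \prod_{i=1}^nf_i(\tau_{L_i})\,L_i^{s_i}\,dL_i,\qquad 0\le s_i\le k_i-2.$$

For $n=1$ it equals $(-1)^{s_1}s_1!\,D^{-s_1-1}f_1$. For the forms in (3) these integrals are $q$-series with rational coefficients. They converge for $\operatorname{Im}\tau>\frac12$, hence for all admissible $\alpha,\beta$.

### 1.3 New results

We work with formal power series in $x,X,Y$. Define

$$\Phi_0(x,Y)=\sum_{k\ge2}\frac{\zeta_k}{k}\big((x+Y)^k+(x-Y)^k-2x^k\big),$$

$$\Omega(L)=V_u(X+LY;x,\tau_L)\,(L\partial_X-\partial_Y),\qquad \Sigma(L)=V_x(X+LY;x,\tau_L),$$

$$\Phi=\Phi_0+\sum_{n\ge1}\ \int\limits_{L_n<\dots<L_1<0}\Omega(L_1)\cdots\Omega(L_{n-1})\big(\Omega(L_n)\Phi_0+\Sigma(L_n)\big)\,dL_1\cdots dL_n.\tag{4}$$

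The operator $\Omega$ raises the total degree by at least 2. Hence each coefficient of $\Phi$ is a finite sum.

**Theorem 1.** *For all $k\ge2$ and $1\le j\le k/2$,*

$$R_{k,j}=\frac k2\,P^j\cdot[x^{k-2j}X^0Y^{2j}]\,\Phi .\tag{5}$$

*In particular,*

$$R_{k,j}=P^j\Big(\binom k{2j}\zeta_k+\sum_{1\le l<k/2}\zeta_{k-2l}\,\mathcal E_{k,j,l}(\tau)\Big),\tag{6}$$

*where $\mathcal E_{k,j,l}$ is a $\mathbb Q$-linear combination of iterated Eichler integrals of length at most $l$ in the forms $A_{2n},B_{2n}$ of weight at most $k+2$.*

**Corollary 2.** *Put $\mathcal G=7\zeta(3)+D^{-3}B_4$. Then*

$$\begin{aligned}
R_{3,1}&=3P\,\mathcal G,\\
R_{4,1}&=P\big(\pi^4+2\pi^2D^{-2}B_4\big),\\
R_{4,2}&=P^2\big(\tfrac{\pi^4}6+48\pi^2D^{-4}A_6\big),\\
R_{5,1}&=10P\big(\zeta_5+D^{-2}(B_4\mathcal G)+D^{-3}(B_4\,D\mathcal G)\big),\\
R_{5,2}&=5P^2\big(\zeta_5+12D^{-5}B_6+48D^{-4}(A_6\mathcal G)+96D^{-5}(A_6\,D\mathcal G)\big).
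\end{aligned}$$

Together with (1), this gives $\zeta_Q(3)$, $\zeta_Q(4)$ and $\zeta_Q(5)$ in closed form. As a check, the first line gives $R_{3,1}=3\zeta_3P-\frac34t+\frac3{256}t^2+\cdots$. This agrees with the values $\tilde J_3(1)=1$ and $\tilde J_3(2)=65/48$ tabulated in [KW].

The auxiliary series $w_k$ are much easier. Section 6 expresses all of them by iterated integrals.

Let $\mathbb K$ be the differential field generated over $\mathbb C$ by $\tau$, $E_2$ and the meromorphic modular forms of integral weight on finite-index subgroups of $SL_2(\mathbb Z)$. Call a function *classical* if, on some disc, it is a rational expression over $\mathbb K$ in primitives of elements of $\mathbb K$. Ordinary Eichler integrals and their derivatives are classical. By Corollary 2, so is every $R_{k,j}$ with $k\le4$.

**Theorem 3.**

*(a) As a function of $\tau$, $R_{4,2}$ has no meromorphic continuation to $\mathfrak H$. Hence it is not a rational expression over $\mathbb K$ in iterated integrals of forms holomorphic on $\mathfrak H$.*

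*(b) $R_{5,1}$ is not classical. Neither is $w_{2n}(-\theta_2^4/\theta_4^4)$ for any $n\ge3$.*

So the description of $w_4$ in [KW] by an ordinary Eichler integral does not extend to higher $w_{2n}$. In particular, the experimental ansatz in [KW, §5.5] cannot hold for $n\geq 3$.

**Method and credits.** We identify the generating function of the $R_{k,j}$ with connection coefficients of a Heun equation, and then deform that equation isomonodromically. The link between $Q$ and Heun's equation is due to Ochiai [O1]. Lemma 4 is essentially in [N]. Reading connection coefficients from Frobenius coefficients goes back to Schäfke and Schmidt; see [LN]. Isomonodromy has been applied to other spectral problems in [CAQ, BGG].

## 2. A Fredholm determinant

Let $\Pi=-i\partial_\xi$, and define operators on $L^2(\mathbb R)$ by

$$H_0=\tfrac12(\Pi^2+\xi^2),\qquad H_1=\tfrac12\big((\Pi+2\kappa\xi)^2+\xi^2\big).$$

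They are unitarily equivalent, with simple spectrum $\frac12+\mathbb Z_{\ge0}$. Their resolvents are Hilbert–Schmidt. So

$$\mathcal D(x,y;t)=\det\big(1-y^2(H_0-x)^{-1}(H_1-x)^{-1}\big)$$

is holomorphic for $|x|<\frac12$ and $y\in\mathbb C$. We also allow $t=\kappa=0$. In that case $\mathcal D=\prod_{n\ge0}\big(1-y^2(n+\frac12-x)^{-2}\big)$, and therefore

$$-\log\mathcal D(x,y;0)=\Phi_0(x,y).\tag{7}$$

**Lemma 4.** *Near $x=y=0$,*

$$-\log\mathcal D(x,y;t)=\sum_{j\ge1}\sum_{k\ge2j}\frac2k\,R_{k,j}\,x^{k-2j}y^{2j}.$$

*Proof.* Let $C=\operatorname{diag}(\alpha,\beta)$ and $\sigma=\operatorname{diag}(1,-1)$. Then

$$Q'=C^{-1/2}QC^{-1/2}=H_0+\sqrt t\,J(\xi\partial_\xi+\tfrac12),\qquad C^{-1}=\frac{\alpha+\beta}{2\alpha\beta}(1-\delta\sigma).$$

The matrix $\sigma$ interchanges the eigenvectors $(1,\pm i)$ of $J$. On the two eigenspaces, $Q'$ acts as $\frac12(\Pi\pm\sqrt t\,\xi)^2+\frac{1-t}2\xi^2$.

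Rescale $\xi$ by $(1-t)^{1/4}$ and conjugate both components by the same factor $e^{i\kappa\xi^2/2}$. This turns $Q'$ into $\sqrt{1-t}\,(H_0\oplus H_1)$. With $G=H_0^{-1}\oplus H_1^{-1}$ we obtain

$$\zeta_Q(k)=c^k\operatorname{Tr}\big((1-\delta\sigma)G\big)^k .$$

For fixed $\kappa$, the number $\delta$ ranges over $(-1,1)$. So by (1), $2R_{k,j}$ is the sum of the traces of the words that contain exactly $2j$ letters $\sigma$. Mark one of these letters and rotate it to the front. This gives

$$\begin{aligned}2j\cdot2R_{k,j}&=k\sum_{\substack{n_1+\dots+n_{2j}=k\\ n_i\ge1}}\operatorname{Tr}(\sigma G^{n_1}\cdots\sigma G^{n_{2j}})\\&=2k\,[x^{k-2j}]\operatorname{Tr}\big((H_0-x)^{-1}(H_1-x)^{-1}\big)^j .\end{aligned}$$

Expanding $-\log\det$ in traces finishes the proof. ∎

## 3. The determinant is a product of Wronskians

Put

$$U(z)=-\frac1{4z^2}-\frac3{16z(z-1)^2}+\frac{x^2}{4z(z-1)}.$$

On $1<z<\infty$ consider the Heun equation

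$$\psi''=\Big(U(z)-\frac m{z(z-1)(z-t)}\Big)\psi .\tag{8}$$

Let $|x|<\frac12$ and $\nu\in\{\frac12,\frac32\}$. There are unique Frobenius solutions

$$\psi_\nu=(z-1)^{\nu/2}\big(1+O(z-1)\big),\qquad \psi_\infty=z^{(1+x)/2}\big(1+O(1/z)\big),\tag{9}$$

where the brackets are power series in $z-1$ and $1/z$. Let $W_\nu(m)=\psi_\infty\psi_\nu'-\psi_\infty'\psi_\nu$.

**Lemma 5.** *Let $0\le t<1$ and $|x|<\frac12$. Then $W_\nu(0)$ is nonzero and independent of $t$, and*

$$\mathcal D(x,y;t)=\prod_{\nu\in\{1/2,\,3/2\}}\frac{W_\nu(m)}{W_\nu(0)},\qquad m=\frac{(1-t)y^2}4 .$$

*Proof.* Put $a=(\nu-x)/2$ and $b=(\nu+x)/2$. We prove the product formula together with

$$W_\nu(0)=\Gamma(\nu)\Gamma(1-x)/\Gamma(a)^2.$$

By analyticity we may assume $-\frac12<x<0$.

*Step 1: finite sections.* The operators $H_0,H_1$ preserve parity. Let $\nu=\frac12$ label the even functions and $\nu=\frac32$ the odd ones. On either subspace put

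$$\Lambda=\tfrac12(H_0-x),\qquad M=\tfrac{1-t}2(H_1-x).$$

The corresponding factor of $\mathcal D$ is $\mathcal D_\nu=\det(1-m\Lambda^{-1}M^{-1})$.

We have $H_1=H_0+\kappa(\Pi\xi+\xi\Pi)+2\kappa^2\xi^2$. So in the Hermite basis $\Lambda=\operatorname{diag}(n+a)_{n\ge0}$, and $M$ is tridiagonal with

$$M_{nn}=n+a+t(n+b),\qquad |M_{n,n+1}|^2=t(n+1)(n+\nu).$$

The positive quadratic forms of $\Lambda$ and $M$ are both equivalent to $\|f'\|^2+\|\xi f\|^2$. Hence $Z=\Lambda^{-1/2}M\Lambda^{-1/2}$ is bounded, and bounded below by a positive constant.

Let a subscript $n$ denote the upper left $n\times n$ block. Then $Z_n^{-1}$, extended by zero, converges strongly to $Z^{-1}$. Since $\Lambda^{-2}$ is of trace class, $Z_n^{-1}\Lambda^{-2}$ converges in trace norm. With $\Delta_n(m)=\det(M_n-m\Lambda_n^{-1})$ we get

$$\frac{\Delta_n(m)}{\Delta_n(0)}=\det(1-mZ_n^{-1}\Lambda^{-2})\longrightarrow\det(1-mZ^{-1}\Lambda^{-2})=\mathcal D_\nu.\tag{10}$$

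*Step 2: the differential equation.* Put $c_n=(a)_n\Delta_n/(n!\,(\nu)_n)$, with $c_0=1$ and $c_{-1}=0$. The recurrence for tridiagonal determinants becomes

$$(n+1)(n+\nu)c_{n+1}=\big[(n+a)^2+t(n+a)(n+b)-m\big]c_n-t(n+a)(n+a-1)c_{n-1}.$$

With $\vartheta=s\,d/ds$, the series $f_m(s)=\sum c_ns^n$ is therefore annihilated by

$$\vartheta(\vartheta+\nu-1)-s\big[(\vartheta+a)^2+t(\vartheta+a)(\vartheta+b)-m\big]+ts^2(\vartheta+a)(\vartheta+a+1).$$

This operator is Fuchsian, and $f_m$ converges for $|s|<1$. For $t>0$ its exponents at $s=0,1,1/t,\infty$ are

$$\{0,1-\nu\},\quad\{0,x\},\quad\{0,0\},\quad\{a,a+1\}.$$

Put $z=(1-ts)/(1-s)$ and $g(z)=(1-s)^af_m(s)$. The exponents of $g$ at $z=1,\infty,0,t$ are $\{0,1-\nu\}$, $\{a,b\}$, $\{0,0\}$, $\{0,1\}$. They determine the equation for $g$ up to one constant. The value of $c_1$ gives $\nu g'(1)=-ab-m/(1-t)$, which fixes this constant:

$$g''+\Big(\frac1z+\frac\nu{z-1}\Big)g'+\frac1{z(z-1)}\Big(ab+\frac m{z-t}\Big)g=0 .$$

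By continuity this also holds for $t=0$. Since $\nu(\nu-2)=-\frac34$, the normal form of this equation is (8). Thus $\psi_\nu=z^{1/2}(z-1)^{\nu/2}g$.

*Step 3: the limit.* Let $s\to1^-$, so that $z\to+\infty$. Because $x<0$, we have $z^{(x-1)/2}\psi_\nu\to-W_\nu(m)/x$. Hence

$$z^xf_m(s)\longrightarrow-(1-t)^{-a}\,W_\nu(m)/x .$$

For $m=0$,

$$g={}_2F_1(a,b;\nu;1-z)\sim\Gamma(\nu)\Gamma(-x)\Gamma(a)^{-2}z^{-b}.$$

This gives the stated value of $W_\nu(0)$. It follows that $f_0(s)\to\infty$ and $f_m/f_0\to W_\nu(m)/W_\nu(0)$.

On the other hand, the coefficients of $f_0$ are positive. By (10), the ratio of the $n$-th coefficients of $f_m$ and $f_0$ tends to $\mathcal D_\nu$. Since $f_0\to\infty$, this forces $f_m/f_0\to\mathcal D_\nu$. ∎

## 4. Isomonodromic deformation

### 4.1 The classical input

A dot denotes $d/dt$. Put

$$U_*(z)=U(z)-\frac1{4(z-t)^2}-\frac1{2z(z-1)}.$$

Define $K(\lambda,r,t)$, $\mathcal U$ and $N$ by

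$$t(t-1)K=\lambda(\lambda-1)(\lambda-t)\big(r^2-U_*(\lambda)\big)-(2\lambda-1)(\lambda-t)r,$$

$$\mathcal U=U_*(z)+\frac3{4(z-\lambda)^2}+\frac{t(t-1)K}{z(z-1)(z-t)}-\frac{\lambda(\lambda-1)r}{z(z-1)(z-\lambda)},$$

$$N=\frac{(\lambda-t)\,z(z-1)}{t(t-1)(z-\lambda)}.$$

We use two theorems of R. Fuchs [F], valid where $\lambda\ne0,1,t$.

**(F1)** (See [KT, Chapter 4].) The system $\dot\lambda=K_r$, $\dot r=-K_\lambda$ implies

$$\Theta:=\dot{\mathcal U}-N\mathcal U_z-2N_z\mathcal U+\tfrac12N_{zzz}=0 .$$

After eliminating $r$, the system is equivalent to Painlevé VI for $\lambda$. In the standard normalization [M1, (0.1)], its parameters here are $(\frac{x^2}2,0,\frac18,\frac12)$.

The identity $\Theta=0$ can be checked directly. The function $\Theta$ is rational in $z$, has at most simple poles at $0,1,t$, and is $O(z^{-3})$ at infinity. At $z=\lambda$,

$$\Theta=(K_r-\dot\lambda)\,\mathcal U_z+(\dot r+K_\lambda)\Big(2r-\frac1{z-\lambda}\Big)+O(z-\lambda).$$

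So along a solution, $z(z-1)(z-t)\Theta$ is constant in $z$ and vanishes at $z=\lambda$.

**(F2)** (See [M1, Theorem 1.1].) Let $\mathcal L=\frac d{dt}\,t(1-t)\frac d{dt}-\frac14$. This operator annihilates the periods of $dz/\sqrt{z(z-1)(z-t)}$. The above Painlevé equation is equivalent to

$$t(1-t)\,\mathcal L\int_\infty^\lambda\frac{dz}{\sqrt{z(z-1)(z-t)}}=\sqrt{\lambda(\lambda-1)(\lambda-t)}\,\Big(\frac{x^2}2+\frac{t-1}{8(\lambda-1)^2}\Big).$$

### 4.2 Painlevé VI in the variable $\tau$

**Lemma 6.** *Put $\lambda=t\operatorname{cd}^2v$ and $v=\rho u$, with $u\neq0$ small. Then the Painlevé equation in (F1) is equivalent to $D^2u=V_u$.*

*Proof.* We have

$$\lambda-t=-t(1-t)\operatorname{sd}^2v,\qquad1-\lambda=\frac{1-t}{\operatorname{dn}^2v},\qquad\lambda_v^2=4\lambda(\lambda-1)(\lambda-t).\tag{11}$$

Take $\lambda_v/2$ for the square root in (F2). The integral is then $2v$ plus a half-period. Using $\operatorname{dn}^2=1-t\operatorname{sn}^2$, the equation in (F2) becomes

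$$\Big(\mathcal L-\frac1{16(1-t)}\Big)v=\partial_v\Big(\frac{\operatorname{sn}^2v-v^2}{32(1-t)}-\frac{x^2}8\operatorname{sd}^2v\Big)=-\frac{V_u}{4\rho\,tP}.$$

By (2), $\rho=\frac i2(1-t)^{-1/4}{}_2F_1(\frac14,\frac14;1;t)$. The hypergeometric equation says that the operator on the left annihilates $\rho$. Since $(1-t)\rho^2=-P/4$ and $D=tP\,d/dt$, the left side equals

$$\frac1\rho\,\frac d{dt}\big(t(1-t)\rho^2\dot u\big)=-\frac{D^2u}{4\rho\,tP}.\qquad∎$$

We now use $u$ and $p=Du$ as coordinates. That is, we put $\lambda=t\operatorname{cd}^2(\rho u)$, and we define $r$ by the equation $\dot\lambda=K_r$ with $\dot u=p/(tP)$. This makes $\mathcal U$ a function of $z$ and the parameters $(u,p,t,x)$.

**Lemma 7.** *The potential $\mathcal U$ extends holomorphically in the parameters to a neighbourhood of*

$$\mathcal O=\{u=p=0,\ \ 0\le t<1,\ \ |x|<\tfrac12\},$$

*with poles only at $z=0,1,t,\lambda$. If $u=0$ or $t=0$, it equals the potential in (8) with $m=(1-t)p^2/(4P)$.*

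*Proof.* Put $S=\operatorname{sd}(\rho u)$ and $\epsilon=\lambda-t=-t(1-t)S^2$. The equation $\dot\lambda=K_r$ can be written as

$$t(t-1)\dot\epsilon=2\lambda(\lambda-1)\,\epsilon\Big(r-\frac1{2\epsilon}\Big)-\epsilon^2 .$$

By (11), its solution is

$$r=\frac1{2\epsilon}+\frac T{tS},\qquad T=\frac{\operatorname{dn}^4v}{\operatorname{cn}^2v}\Big(t\,\partial_tS+\frac pP\,\partial_uS+\frac{1-2t}{2(1-t)}S+\frac t2S^3\Big).$$

Here $S$ is regarded as a function of $(u,t)$. The function $T$ is holomorphic near $\mathcal O$, and so is $\epsilon r=\frac12-(1-t)ST$.

Put $h=t(t-1)K-\lambda(\lambda-1)r$. Using $r^2+\frac1{4\epsilon^2}=(r-\frac1{2\epsilon})^2+\frac r\epsilon$, we find

$$h=(1-\lambda)(1-t)\big(T^2\operatorname{cd}^2v-\lambda^2U(\lambda)\operatorname{sc}^2v\big)+\frac\epsilon2+(1-2\lambda)\,\epsilon r .$$

This is holomorphic near $\mathcal O$, because $\lambda^2U(\lambda)$ is regular at $\lambda=0$, with value $-\frac14$. The first claim now follows from

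$$\mathcal U=U_*(z)+\frac3{4(z-\lambda)^2}+\frac1{z(z-1)(z-t)}\Big(h-\frac{\lambda(\lambda-1)\,\epsilon r}{z-\lambda}\Big).\tag{12}$$

If $u=0$, then $T=\rho p/P$ and $\epsilon r=\frac12$. Hence $h=\frac12-t-m$.

If $t=0$, then $\lambda=0$, $P=1$, $S=\sin v$ and $T\cos v=\frac12(ip+\tan v)$. Hence

$$h=\big(T\cos v-\tfrac12\tan v\big)^2+\tfrac12=\tfrac12-\tfrac{p^2}4 .$$

So in both cases

$$\lambda=t,\qquad\lambda(\lambda-1)\epsilon r=\tfrac12t(t-1),\qquad h=\tfrac12-t-m.$$

Insert these values in (12) and use $z(z-1)=(z-t)^2+(2t-1)(z-t)+t(t-1)$. The result is the potential in (8). ∎

### 4.3 A transport equation

By (12), the equation $\psi''=\mathcal U\psi$ has the same exponents at $1$ and $\infty$ as (8). Near $\mathcal O$ its other singular points stay away from $[1,\infty]$. So it has Frobenius solutions normalized as in (9), and their Wronskians $\widetilde W_\nu$ are holomorphic in $(u,p,t,x)$.

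On $\mathcal O$ these Wronskians equal $W_\nu(0)\ne0$. Hence

$$F(u,p;x,t)=-\sum_{\nu\in\{1/2,\,3/2\}}\log\frac{\widetilde W_\nu}{W_\nu(0)}$$

is holomorphic near $\mathcal O$. Lemmas 5 and 7 and equation (7) give

$$F(0,p;x,t)=-\log\mathcal D\big(x,p/\sqrt P;t\big),\qquad F(u,p;x,0)=\Phi_0(x,p).\tag{13}$$

**Proposition 8.** *With $D=tP\,\partial_t$ acting at fixed $u,p,x$,*

$$(D+p\,\partial_u+V_u\,\partial_p)F=V_x.\tag{14}$$

*Proof.* By continuity it suffices to treat points with $0<t<1$ and $u\ne0$. Take the local solution of $Du=p$, $Dp=V_u$ through such a point. By Lemma 6 and (F1), $\Theta=0$ along it.

Put $\nabla=\frac d{dt}-N\partial_z+\frac12N_z$. If $\psi_{zz}=\mathcal U\psi$, then

$$(\partial_z^2-\mathcal U)\nabla\psi=\Theta\psi=0 .$$

So $\nabla$ maps solutions to solutions.

The function $N$ vanishes at $z=1$. By (11), $N=S^2z+O(1)$ at infinity. Thus $\nabla$ preserves the shape of each series in (9). Comparing leading terms gives

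$$\nabla\psi_\nu=\frac{1-\nu}2N_z(1)\,\psi_\nu,\qquad\nabla\psi_\infty=-\frac x2S^2\,\psi_\infty .$$

The operator $N\partial_z-\frac12N_z$ acts on the column $(\psi,\psi_z)$ by the traceless matrix

$$\begin{pmatrix}-N_z/2&N\\N\mathcal U-N_{zz}/2&N_z/2\end{pmatrix}.$$

Therefore

$$\frac d{dt}\log\widetilde W_\nu=\frac{1-\nu}2N_z(1)-\frac x2S^2 .$$

The first term cancels in the sum over $\nu=\frac12,\frac32$. Hence $dF/dt=xS^2$ along the solution. Multiplying by $tP$ gives (14), since $V_x=x\,tPS^2$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Expand $F$ as a power series in $x,u,p$. Its coefficients are holomorphic in $t$ near $[0,1)$. Fix $\tau$, and for $L\le0$ put

$$\widehat F(L)=F\big(X+LY,\,Y;\,x,\,t(\tau_L)\big).$$

Under this substitution $\partial_p$ becomes $\partial_Y-L\partial_X$. So (14) reads

$$\partial_L\widehat F=\Sigma(L)+\Omega(L)\widehat F .$$

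As $L\to-\infty$ we have $t(\tau_L)=O(e^L)$, while the substitution contributes only powers of $L$ to each coefficient. By (13), $\widehat F(L)\to\Phi_0(x,Y)$ coefficientwise. Hence

$$\widehat F(L)=\Phi_0+\int_{-\infty}^L\big(\Sigma(L')+\Omega(L')\widehat F(L')\big)\,dL' .$$

Since $\Omega$ raises the degree, iterating this equation terminates in each degree and gives $\widehat F(0)=\Phi$. Setting $X=0$ and using (13) and Lemma 4 gives (5).

It remains to deduce (6). We use three observations about (4).

- In $\Omega$ and $\Sigma$, a form of weight $2n+2$ is multiplied by a polynomial in $L$ of degree at most $2n$ with rational coefficients. So all integrals in (4) are rational combinations of iterated Eichler integrals, up to the factors $\zeta_i$ from $\Phi_0$.
- In $\Omega$, the term with $A_{2n+2}$ raises the degree by $2n-2$, and the term with $B_{2n+2}$ raises it by $2n$. In $\Sigma$, the term with $B_{2n+2}$ has degree $2n+1$.
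- The part of $\Phi_0$ of degree $i$ is $\zeta_i$ times a polynomial with rational coefficients.

A term of degree $k$ that comes from $\Phi_0$ therefore carries a factor $\zeta_{k-2l}$ and has length at most $l$. A term that comes from $\Sigma$ occurs only for odd $k=2l+1$. It carries the factor $\zeta_1=1$ and has length at most $l$. No form of weight above $k+2$ can occur. Finally, $\Phi_0$ itself contributes $\binom k{2j}\zeta_k$. ∎

*Proof of Corollary 2.* We use

$$\int_{-\infty}^0f(\tau_L)L^s\,dL=(-1)^ss!\,D^{-s-1}f.\tag{15}$$

By (4), the parts of $F$ of degrees 2 and 3 are

$$\zeta_2p^2\qquad\text{and}\qquad x\big(2\mathcal Gp^2-2(D\mathcal G)\,up+(D^2\mathcal G)\,u^2\big).$$

The second gives $R_{3,1}$. In degrees 4 and 5, the integrand $V_x-V_uF_p$ equals, respectively,

$$-2\zeta_2\,p\,(x^2B_4u+4A_6u^3)$$

and

$$xB_6u^4-x\,(x^2B_4u+4A_6u^3)\big(4\mathcal Gp-2(D\mathcal G)u\big).$$

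Put $u=LY$ and $p=Y$, integrate by (15), add $\Phi_0$, and apply (5). With $\zeta_2=\pi^2/2$ and $\zeta_4=\pi^4/6$, this gives the stated formulas. ∎

## 6. The series $w_k$ and the proof of Theorem 3

As in [KW], put $z=-\theta_2^4/\theta_4^4$ and $\ell=z/(z-1)=\theta_2^4/\theta_3^4$. By [KW, §3.3], the functions $v_k(\ell)=(1-z)w_k(z)$ satisfy

$$\Big(\frac d{d\ell}\,\ell(1-\ell)\frac d{d\ell}-\frac14\Big)v_k=-v_{k-2},\qquad v_k(0)=(k-1)\zeta_k\qquad(k\ge2),$$

with $v_0=0$ and $v_1=\ell^{-1/2}\operatorname{artanh}\sqrt\ell$.

The operator on the left annihilates $\theta_3^2$, and $D\ell=\frac12\ell(1-\ell)\theta_3^4$. So $\varphi_k=v_k/\theta_3^2$ satisfies $D^2\varphi_k=-\frac14\theta_2^4\theta_4^4\,\varphi_{k-2}$. Hence, for all $k\ge2$,

$$w_k=\frac{\theta_4^4}{\theta_3^2}\,\varphi_k,\qquad\varphi_k=(k-1)\zeta_k-\tfrac14D^{-2}\big(\theta_2^4\theta_4^4\,\varphi_{k-2}\big),\tag{16}$$

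where $\varphi_0=0$ and $\varphi_1=\frac14\theta_2^{-2}D^{-1}(\theta_2^2\theta_3^2)$. This expresses every $w_k$ by iterated integrals of holomorphic modular forms. The case $k=4$ is the formula of [KW].

**Lemma 9.** *Let $f\ne0$ be a holomorphic modular form of weight 4 on a finite-index subgroup $\Gamma$ of $SL_2(\mathbb Z)$, vanishing at $i\infty$. Then $D^{-1}(f\,D^{-2}f)$ is not classical.*

*Proof.* Put $I_n=\int_{i\infty}^\tau f(\tau')\,\tau'^{\,n}d\tau'$ for $n=0,1,2$.

*Step 1: no nontrivial linear combination of $I_0,I_1,I_2$ lies in $\mathbb K$.* Consider the polynomials $\chi$ of degree at most 2 for which $f\chi$ has a primitive in $\mathbb K$. They form a $\Gamma$-stable subspace. The group $\Gamma$ is Zariski dense in $SL_2(\mathbb C)$, so this subspace is zero or everything.

Suppose it is everything. Then $g=\frac12(\tau^2I_0-2\tau I_1+I_2)$ lies in $\mathbb K$, and $g'''=f$. By Bol's identity, $\gamma\mapsto g|_{-2}\gamma-g$ is a cocycle with values in polynomials of degree at most 2.

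Write $g$ rationally in $\tau$, $E_2$ and finitely many modular forms. Shrink $\Gamma$ so that these are all forms on $\Gamma$. Their transformation laws show that the cocycle is a rational function of the entries of $\gamma$. By Zariski density it extends to an algebraic cocycle of $SL_2(\mathbb C)$. By complete reducibility, this is a coboundary.

So $g$ plus a polynomial of degree at most 2 is modular of weight $-2$. It is holomorphic on $\mathfrak H$. It is also holomorphic at the cusps, since its third derivative $f$ is. It therefore vanishes, and so $f=0$. This is a contradiction.

*Step 2.* Ostrowski's theorem [Ko] says that primitives of elements of $\mathbb K$ are algebraically independent over $\mathbb K$ unless a nontrivial $\mathbb C$-linear combination of them lies in $\mathbb K$.

A nonzero constant multiple $h$ of $D^{-1}(fD^{-2}f)$ satisfies

$$h'=I_0I_1'-I_1I_0'.$$

Suppose $h$ is classical. By Step 1 and Ostrowski's theorem, $h$ lies in a field generated over $\mathbb K$ by algebraically independent primitives that include $I_0$ and $I_1$. On this field the derivations $\partial_n=\partial/\partial I_n$ commute with each other and with $d/d\tau$. Hence

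$$\partial_0h=I_1+\text{const},\qquad\partial_1h=-I_0+\text{const}.$$

This gives $1=\partial_1\partial_0h=\partial_0\partial_1h=-1$, a contradiction. ∎

*Proof of Theorem 3.* (a) By Corollary 2, $D^4(R_{4,2}/P^2)=48\pi^2A_6$. The form $A_6$ has a pole of order exactly 3 at $\tau_0$. But every pole of the fourth derivative of a meromorphic function has order at least 5. So $R_{4,2}$ is not meromorphic on $\mathfrak H$. Iterated integrals of forms holomorphic on $\mathfrak H$ are holomorphic on $\mathfrak H$, which gives the second assertion.

(b) Classical functions are closed under differentiation and the field operations. By Corollary 2,

$$D^2\Big(\frac{R_{5,1}}{10P}\Big)=B_4\mathcal G+D^{-1}(B_4D^{-2}B_4).$$

The first term on the right is classical. The second is not, by Lemma 9. So $R_{5,1}$ is not classical.

Now let $f=\theta_2^4\theta_4^4$, and suppose $w_{2n}$ is classical for some $n\ge3$. By (16), $\varphi_{k-2}=-4D^2\varphi_k/f$, so $\varphi_6$ is classical. But

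$$D\varphi_6=-\tfrac34\zeta_4\,D^{-1}f+\tfrac1{16}\zeta_2\,D^{-1}(fD^{-2}f),$$

which contradicts Lemma 9. ∎
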